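# Stick-Breaking Random Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discrete priors in Bayesian nonparametrics are usually built either by normalizing a completely random measure (CRM) or by breaking a stick into independent fractions. The second construction is much easier to simulate and truncate. In this paper we determine when the two agree. With no regularity assumption on the rate measure, we prove that the atoms of a normalized CRM can be listed in some order with independent stick-breaking fractions if and only if it is a Dirichlet process or a normalized stable process. Earlier characterizations assume that the order is size-biased; here the order and the laws of the fractions are arbitrary. We also show that the Pitman–Yor process is the only Gibbs-type prior of positive index with such a representation, and that the classical representations of the Dirichlet and Pitman–Yor processes are unique. For unnormalized CRMs, we show that Bondesson's series is the only multiplicative representation with i.i.d. factors.

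## 1. Introduction

A Bayesian nonparametric model assigns random weights to infinitely many latent traits. To compute with such a model, one generates the weights in sequence and stops after finitely many. The most convenient sequences have the *stick-breaking* form

$$P_k=V_k\prod_{\ell<k}(1-V_\ell),\qquad V_1,V_2,\dots\in(0,1)\ \text{independent}.\tag{1.1}$$

Each weight costs one new random variable, no normalizing sum is needed, and the expected mass lost by truncation is an explicit product. Blocked Gibbs samplers (Ishwaran and James, 2001) and variational algorithms (Blei and Jordan, 2006) are designed around this form.

The other standard source of priors is the class of *normalized completely random measures* (NCRMs) (Kingman, 1975; Regazzini et al., 2003). Campbell et al. (2019) organized the sequential representations of (N)CRMs and bounded their truncation errors, and Lee et al. (2023) constructed further representations. Only two NCRMs are known to have the form (1.1): the Dirichlet process (McCloskey, 1965; Sethuraman, 1994) and the normalized stable process (Perman et al., 1992). The stick-breaking formulas found for other NCRMs have dependent fractions (Favaro et al., 2012, 2016). Can this dependence be avoided?

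Existing results answer this question for one ordering of the atoms. Pitman (1996) proved that if (1.1) is in *size-biased* order, then the prior is a Pitman–Yor process. Gnedin et al. (2010) showed that it is enough for the first size-biased fraction to be independent of the others. Gil-Leyva et al. (2026) replaced independence by the Markov property, under regularity conditions and again in size-biased order.

However, dependence in size-biased order does not rule out independence in another order. Indeed, by Pitman's theorem, every prior of the form (1.1) outside the Pitman–Yor family has dependent size-biased fractions.

We remove the restriction on the order. Our main contributions are the following.

1. An NCRM has the form (1.1), for some order and some laws of the fractions, if and only if its rate measure is gamma or stable (Theorem 4.2). The rate measure is arbitrary: it need not have a density, finite moments, or regular behavior at the origin.
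2. In a broad class of power-law Poisson–Kingman priors, and among all Gibbs-type priors of positive index, only the Pitman–Yor process has the form (1.1) (Theorem 4.3 and Example 4.7).
3. Each Dirichlet or Pitman–Yor process has exactly one representation (1.1) (Theorem 4.4). Size-biased order is therefore a consequence of independence.
4. Campbell et al. (2019, Section 8) ask whether the Bondesson representation extends to more rate measures. We show that it does not, if the extension is to keep the multiplicative form with i.i.d. factors. For power-law CRMs, even non-identically distributed factors do not suffice (Theorem 3.1).

The size-biased proofs use symmetry identities that are unavailable when the order is unknown. Our proofs instead condition on the rare event that a few atoms are far larger than all the rest. Independence forces those atoms to be listed first, so the law of the unbroken remainder can be read off from the Poisson process.

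Section 2 gives background and notation. Section 3 treats CRMs and Section 4 treats their normalizations. Section 5 summarizes the results for common priors, and Section 6 discusses open questions. Proofs are in the appendices.

## 2. Background

### 2.1. CRMs and normalization

Throughout, $\nu$ is a measure on $(0,\infty)$ with

$$\nu((0,\infty))=\infty,\qquad \int\min(1,\theta)\,\nu(d\theta)<\infty.\tag{2.1}$$

The weights of $\mathrm{CRM}(\nu)$ are the points of a Poisson process $\Pi$ with rate measure $\nu$. The atom locations are i.i.d. from a diffuse distribution and play no role here.

A *configuration* $\eta$ is a summable multiset of positive numbers. We write $|\eta|$ for its sum, $\hat\eta=\eta/|\eta|$ for its normalization, $\|\eta\|^2$ for its sum of squares, and $N_\eta(v)$ for the number of its points above $v$. The weights of $\mathrm{NCRM}(\nu)$ are $\hat\Pi$. Set

$$T=|\Pi|,\quad \bar\nu(v)=\nu((v,\infty)),\quad \Phi(u)=\int(1-e^{-u\theta})\,\nu(d\theta),\quad \kappa_n(u)=\int\theta^ne^{-u\theta}\,\nu(d\theta).$$

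We call $\bar\nu$ *slowly varying* if $\bar\nu(tv)/\bar\nu(v)\to1$ as $v\downarrow0$ for every $t>0$. For $h\ge0$ with $0<\mathbb Eh(T)<\infty$, the *Poisson–Kingman* law $\mathrm{PK}(\nu,h)$ is the law of $\hat\Pi$ after reweighting by $h(T)/\mathbb Eh(T)$ (Pitman, 2003).

We repeatedly use the Mecke formula (Last and Penrose, 2017, Chapter 4). For $F\ge0$, with the sum over ordered $j$-tuples of distinct points,

$$\mathbb E\sum_{\mathbf x\subset\Pi}F(\mathbf x,\Pi\setminus\mathbf x)=\int\mathbb EF(\mathbf x,\Pi)\,\nu^{\otimes j}(d\mathbf x).$$

It gives the exchangeable partition probability function (EPPF) of an NCRM (Pitman, 2003). With $n=n_1+\dots+n_j$,

$$\mathbb E\sum_{\mathbf x\subset\hat\Pi}\prod_{i=1}^jx_i^{n_i}=\frac1{\Gamma(n)}\int_0^\infty u^{n-1}e^{-\Phi(u)}\prod_{i=1}^j\kappa_{n_i}(u)\,du.\tag{2.2}$$

### 2.2. Stick-breaking and the Pitman–Yor process

A random configuration of total mass one *has a stick-breaking representation* if it has the same law as the multiset $\{P_k\}$ for some sequence (1.1). Equivalently, its points can be enumerated, by any possibly randomized rule, so that the fractions $P_k/\sum_{\ell\ge k}P_\ell$ are independent. For such a sequence we write

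$$R_j=\sum_{k>j}P_k,\qquad Q_j=\{P_k/R_j:k>j\},\qquad Y_j=\frac{V_j}{1-V_j}=\frac{P_j}{R_j}.$$

The *remainder* $Q_j$ is independent of $V_1,\dots,V_j$.

For $0\le d<1$ and $\alpha>-d$, the Pitman–Yor law $\mathrm{PY}(d,\alpha)$ is given by

$$V_k\sim\mathrm{Beta}(1-d,\alpha+kd),\tag{2.3}$$

and this sequence is in size-biased order. The Dirichlet process $\mathrm{PY}(0,\alpha)$ is the NCRM with *gamma* rate measure $\alpha\theta^{-1}e^{-\lambda\theta}d\theta$. For $d>0$ and the *stable* rate measure $\nu(d\theta)=c\theta^{-1-d}d\theta$, we have $\mathbb ET^{-\alpha}<\infty$ exactly when $\alpha>-d$, and then $\mathrm{PK}(\nu,t^{-\alpha})=\mathrm{PY}(d,\alpha)$. These facts are in Perman et al. (1992) and Pitman and Yor (1997).

Our running example is the generalized gamma process $\Gamma\mathrm P(\gamma,\lambda,d)$, with $\gamma,\lambda>0$, $d\in[0,1)$ and

$$\nu(d\theta)=\frac{\gamma\lambda^{1-d}}{\Gamma(1-d)}\,\theta^{-1-d}e^{-\lambda\theta}\,d\theta.$$

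## 3. Multiplicative representations

We say that $\mathrm{CRM}(\nu)$ has a *multiplicative representation* if $\Pi$ has the law of $\{\theta_k\}$, where

$$\theta_k=A_k\prod_{\ell<k}U_\ell,\qquad (A_1,U_1),(A_2,U_2),\dots\in(0,\infty)^2\ \text{independent}.\tag{3.1}$$

The two coordinates of a pair may be dependent.

The representation of Bondesson (1982) is $\theta_k=W_ke^{-\Gamma_k/c}$. Here the $\Gamma_k$ are the arrival times of a unit-rate Poisson process, and the $W_k$ are i.i.d. and independent of them. It has the form (3.1) with $U_k\sim\mathrm{Beta}(c,1)$ and $A_k=U_kW_k$, and its rate measure is

$$\nu(d\theta)=c\,\mathbb P(W_1>\theta)\,\theta^{-1}d\theta.\tag{3.2}$$

**Theorem 3.1 (Multiplicative representations).** *Suppose $\mathrm{CRM}(\nu)$ has a representation (3.1).*

1. *If the pairs are identically distributed, then $U_1\sim\mathrm{Beta}(c,1)$ for some $c\in(0,\infty)$, and $W_1=A_1/U_1$ is independent of $U_1$. Thus (3.1) is the Bondesson representation and (3.2) holds.*
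2. *In all cases, $\bar\nu$ is slowly varying.*

The proof is in Appendix B.

**Example 3.2 (Generalized gamma process).** For $d=0$, the only representation (3.1) with i.i.d. pairs has $c=\gamma\lambda$ and $W_1\sim\mathrm{Exp}(\lambda)$. For $d>0$ there is no multiplicative representation.

## 4. Normalized representations

The results in this section rest on the following bound. It controls the probability that $j$ large points stand far above all the others without being listed first. We write $[j]=\{1,\dots,j\}$ and $x_S=\{x_k:k\in S\}$. All proofs for this section are in Appendix C.

**Lemma 4.1 (Gap bound).** *Let $(x_k)$ be a summable sequence of positive random variables, and put $\eta_i=\{x_k:k>i\}$ and $Y_i=x_i/|\eta_i|$. Suppose that $Y_1,\dots,Y_i,\eta_i$ are mutually independent for each $i\le j$. Then there are a constant $L>1$ and a function $\varrho$ with $\varrho(0+)=0$ such that the following holds. For all $0<a<b\le\infty$, all $\epsilon<1/L$, and every nonincreasing $\phi\ge0$ that vanishes on $(\epsilon a,\infty)$,*

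$$
\begin{aligned}
&\mathbb E\sum_{|S|=j,\ S\ne[j]}\mathbf 1\{x_S\subset(a,b]\}\,\phi(|x_{S^c}|)\\
&\qquad\le\varrho(\epsilon)\,\mathbb E\sum_{|S|=j}\ \sum_{k\notin S}\mathbf 1\{x_S\subset(a,Lb],\ x_k\in(a/L,Lb]\}\,\phi\big(|x_{(S\cup\{k\})^c}|\big).
\end{aligned}
$$

The expectation on the right does not depend on the order of the points, so it can be computed by the Mecke formula.

### 4.1. Existence

**Theorem 4.2 (Stick-breaking NCRMs).** *Let $\nu$ be any measure satisfying (2.1). Then $\mathrm{NCRM}(\nu)$ has a stick-breaking representation if and only if*

$$\nu(d\theta)=c\,\theta^{-1}e^{-\lambda\theta}d\theta\qquad\text{or}\qquad\nu(d\theta)=c\,\theta^{-1-d}d\theta$$

*for some $c,\lambda>0$ and $d\in(0,1)$.*

The proof has two cases. If $\bar\nu$ is not slowly varying, the small normalized weights determine $T$. The gap bound then shows that $\nu$ is proportional to each of its dilations, so $\nu$ is stable.

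If $\bar\nu$ is slowly varying, we show that some remainder $Q_j$ is a Dirichlet process. A sum-of-squares identity then shows that inserting finitely many atoms into a Dirichlet process cannot produce any other NCRM.

The first argument extends to Poisson–Kingman priors.

**Theorem 4.3 (Stick-breaking Poisson–Kingman priors).** *Suppose that $\nu$ has a positive continuous density and that $\bar\nu$ is not slowly varying. Then $\mathrm{PK}(\nu,h)$ has a stick-breaking representation if and only if it equals $\mathrm{PY}(d,\alpha)$ for some $d\in(0,1)$ and $\alpha>-d$.*

### 4.2. Uniqueness and truncation

**Theorem 4.4 (Uniqueness).** *Let $0\le d<1$ and $\alpha>-d$. In every stick-breaking representation of $\mathrm{PY}(d,\alpha)$, the fractions have the laws (2.3).*

Theorem 4.2 also has a consequence for the total variation error used in truncation analysis.

**Corollary 4.5.** *Suppose $\nu$ is neither gamma nor stable, and let $(P_k)$ be any sequence (1.1) with $\sum_kP_k=1$. Let $p_{N,\infty}$ be the marginal law of $N$ draws from $\mathrm{NCRM}(\nu)$. Let $q_{N,K}$ be the corresponding law for the renormalized weights $P_1,\dots,P_K$. Then for all sufficiently large $N$,*

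$$\lim_{K\to\infty}d_{\mathrm{TV}}(p_{N,\infty},q_{N,K})>0.$$

**Example 4.6 (Normalized generalized gamma process).** For $d=0$, the only stick-breaking representation is Sethuraman's, with $V_k\sim\mathrm{Beta}(1,\gamma\lambda)$. For $d>0$ there is none. In particular, no reordering of the atoms removes the dependence in the representation of the normalized inverse Gaussian process ($d=1/2$) found by Favaro et al. (2012).

**Example 4.7 (Gibbs-type priors).** A Gibbs-type prior of index $d\in(0,1)$ arises from the stable CRM by giving $T$ an arbitrary distribution (Gnedin and Pitman, 2006). Its weights have an absolutely continuous intensity. Moreover $T=\tau(\{P_k\})$ almost surely, where $\tau$ is the function in Lemma A.1; both facts are in Pitman (2003).

In a stick-breaking representation, $V_1$ is therefore absolutely continuous. Hence so is $T=\tau(Q_1)/(1-V_1)$, and the prior has the form $\mathrm{PK}(\nu,h)$. By Theorem 4.3 it is a Pitman–Yor process.

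## 5. Summary of results

Table 1 applies our results to common priors. For the beta and beta prime processes, $\alpha$ is the concentration and $d$ the discount, as in Campbell et al. (2019).

**Table 1.** Representations with independent factors.

| CRM | Multiplicative representation | Stick-breaking representation of the NCRM |
|---|---|---|
| Gamma, $d=0$ | Bondesson | Unique: $\mathrm{Beta}(1,\gamma\lambda)$ |
| Stable | None | Unique: $\mathrm{Beta}(1-d,kd)$ |
| Generalized gamma, beta, or beta prime, $d>0$ | None | None |
| Beta prime, or beta with $\alpha\ge1$; $d=0$ | Bondesson | None |
| Beta with $\alpha<1$, $d=0$ | None with i.i.d. pairs | None |

## 6. Discussion

The stick-breaking priors and the NCRMs have only the Dirichlet and normalized stable processes in common. An exact sequential representation of any other NCRM must have dependent fractions, whatever the order of its atoms. Several questions remain open.

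First, our results concern exact representation. The limit in Corollary 4.5 depends on the laws of the fractions, and we do not show that it is bounded away from zero uniformly over those laws.

A uniform bound would require allowing fractions equal to zero, so that (1.1) is no longer an enumeration of the atoms. This changes the answer for Poisson–Kingman priors. If $d>0$ and $V_1$ in (2.3) is replaced by $0$ with probability $1/2$, the result is a mixture of $\mathrm{PY}(d,\alpha)$ and $\mathrm{PY}(d,\alpha+d)$, which is of Gibbs type. We do not know whether zero fractions can produce a new NCRM.

Second, when $\bar\nu$ is slowly varying, we have not classified the priors $\mathrm{PK}(\nu,h)$ with general $h$, or the representations (3.1) with non-identical pairs. Finally, Theorem 3.1 does not address superposition representations, such as the decoupled Bondesson representation.

## Appendix A. Technical lemmas

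The first lemma is a general form of the classical fact that the small weights of a normalized stable process determine its total mass (see Pitman, 2003).

**Lemma A.1.** *Let $\mathcal A=\{\eta:N_\eta(v)/\bar\nu(v)\to1\text{ as }v\downarrow0\}$. Then $\Pi\in\mathcal A$ almost surely, and deleting finitely many points does not affect membership in $\mathcal A$. If $\bar\nu$ is not slowly varying, then for each $\eta$ there is at most one $t>0$ with $t\eta\in\mathcal A$. This value $\tau(\eta)$ is a measurable function of $\eta$.*

*Proof.* The process $N_\Pi(v)$ is a unit-rate Poisson process evaluated at $\bar\nu(v)\to\infty$, which gives the first two claims. If two different multiples of $\eta$ lie in $\mathcal A$, then $\bar\nu(tv)/\bar\nu(v)\to1$ for some $t\ne1$. The same limit then holds for all integer powers of $t$, and by monotonicity $\bar\nu$ is slowly varying. The graph of $\tau$ is Borel, so $\tau$ is Borel by the Lusin–Souslin theorem. ∎

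**Lemma A.2.** *Let $\mathbb P_u$ be the law of $\Pi$ reweighted by $e^{-uT}$. Then $T\to0$ in $\mathbb P_u$-probability as $u\to\infty$. If $\bar\nu$ is not slowly varying and $r>1$, there are $u_n,u_n'\to\infty$ and $t_n>0$ such that $T/t_n\to1$ in $\mathbb P_{u_n}$-probability and $T/t_n\to1/r$ in $\mathbb P_{u_n'}$-probability.*

*Proof.* Under $\mathbb P_u$, the variable $T$ has mean $\kappa_1(u)\to0$ and variance $\kappa_2(u)$. Put $f=1/\kappa_1$. Then $f$ increases continuously to infinity, and $f'=\kappa_2/\kappa_1^2$ is the squared coefficient of variation of $T$.

Suppose $\liminf_{u\to\infty}f'(u)>0$. Then $\nu((1/u,2/u])\le e^2u\kappa_1(u)$ is bounded for large $u$. Since $\bar\nu(0+)=\infty$, this makes $\bar\nu$ slowly varying. Hence $f'(u_n)\to0$ for some $u_n\to\infty$.

Choose $u_n'>u_n$ with $f(u_n')=rf(u_n)$. By Cauchy–Schwarz, $f'/f=\kappa_2/\kappa_1$ is nonincreasing, so $f'(u_n')\le rf'(u_n)\to0$. Take $t_n=\kappa_1(u_n)$ and apply Chebyshev's inequality. ∎

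Part 1 of the next lemma is a version of a theorem of Darling (1952). For Karamata's theorems, see Bingham et al. (1987, Chapter 1).

**Lemma A.3.** *Suppose $\bar\nu$ is slowly varying.*

1. *If $\Pi^p$ is Poisson with rate measure $p\nu$, then $\max\hat\Pi^p\to1$ in probability as $p\downarrow0$.*
2. *For any enumeration $(P_k)$ of $\hat\Pi$, the remainders satisfy $j\|Q_j\|^2\to\infty$ almost surely.*

*Proof.* (1) By Karamata's Abelian theorem, $\Phi$ is slowly varying at infinity. By concavity, $u\Phi'(u)\le\Phi(u)$ and $u\Phi'(u)\le2(\Phi(u)-\Phi(u/2))=o(\Phi(u))$. Formula (2.2) with $t=p\Phi(u)$ gives

$$1-\mathbb E\|\hat\Pi^p\|^2=\int_0^\infty\frac{u\Phi'(u)}{\Phi(u)}\bigg|_{u=\Phi^{-1}(t/p)}te^{-t}\,dt\longrightarrow0.$$

The claim follows because $\max\hat\Pi^p\ge\|\hat\Pi^p\|^2$.

(2) By Lemma A.1, $N=N_{\hat\Pi}$ is almost surely slowly varying. Karamata's integral theorem gives

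$$\sum_{P_k\le v}P_k=\int_0^v(N(y)-N(v))\,dy=o(vN(v)),\qquad v\downarrow0.$$

Fix $\epsilon>0$. Let $n=\lceil\epsilon j\rceil$, let $v$ be the $n$th largest point of $\{P_k:k>j\}$, and let $\sigma^2=\sum_{k>j}P_k^2$. Then $N(v)\le j+n$ and $v\le\sigma/\sqrt n$, and the $n$ largest points sum to at most $\sqrt n\,\sigma$. Hence

$$R_j\le\sqrt n\,\sigma+o(j)\,\sigma/\sqrt n.$$

Since $\|Q_j\|^2=\sigma^2/R_j^2$, we get $\liminf_jj\|Q_j\|^2\ge1/\epsilon$. ∎

**Lemma A.4.** *If $z>0$, $\mathbb ET^{-z}<\infty$ and $Q\sim\mathrm{PK}(\nu,t^{-z})$, then $\mathbb E\|Q\|^2\le1/(1+z)$.*

*Proof.* Put $I_k=\int_0^\infty u^{z+k-1}\kappa_1(u)^ke^{-\Phi(u)}du$. The Mecke formula gives

$$I_0=\Gamma(z)\,\mathbb ET^{-z},\qquad I_1=\Gamma(z+1)\,\mathbb ET^{-z},\qquad I_2=\Gamma(z+2)\,\mathbb ET^{-z}\,(1-\mathbb E\|Q\|^2).$$

The claim is the Cauchy–Schwarz inequality $I_1^2\le I_0I_2$. ∎

## Appendix B. Proofs of multiplicative representation results

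*Proof of Theorem 3.1.* Write $(A,U)=(A_1,U_1)$. Then $\Pi=\{A\}\cup U\Pi'$, where $\Pi'$ is built from the later pairs and is independent of $(A,U)$.

(1) Here $\Pi'$ has the law of $\Pi$. Fix $\lambda>0$, and put $f(\theta)=1-e^{-\lambda\theta}$ and $D=\Phi(\lambda U)-\Phi(\lambda)$. For real $z$, the product $\prod_{\theta\in\Pi}(1+izf(\theta))$ is integrable and has mean $e^{iz\Phi(\lambda)}$. Conditioning on $(A,U)$ gives

$$1=\mathbb E\big[(1+izf(A))\,e^{izD}\big].$$

Let $m(dx)=\mathbb E[f(A);D\in dx]$. The display says that the distributional derivative of $m$ is $\mathbb P(D\in\cdot)-\delta_0$. Since $m$ is finite,

$$m(dx)=\big(\mathbb P(D\le x)-\mathbf 1\{x\ge0\}\big)\,dx.$$

As $m\ge0$, we have $D\le0$ and so $U\le1$. As $f(A)>0$, the law of $D$ is absolutely continuous, and so is the distribution function $F$ of $U$. Changing variables, we obtain for almost every $u\in(0,1)$

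$$F'(u)\,\mathbb E[1-e^{-\lambda A}\mid U=u]=F(u)\,\lambda\Phi'(\lambda u).\tag{B.1}$$

This holds simultaneously for all rational $\lambda$, and by continuity for all $\lambda>0$.

Let $\lambda\to\infty$ at a point where $F(u)>0$. We find that $c=\lim_{t\to\infty}t\Phi'(t)$ exists in $(0,\infty)$, and that $uF'(u)=cF(u)$ almost everywhere on $\{F>0\}$. Since $F$ is absolutely continuous and $F(1)=1$, it follows that $F(u)=u^c$.

Taking $\lambda=t/u$ in (B.1) now gives $\mathbb E[1-e^{-tA/U}\mid U=u]=t\Phi'(t)/c$. The right side does not depend on $u$, so $A/U$ is independent of $U$.

(2) Suppose $\bar\nu$ is not slowly varying. By Lemma A.1, $U=\tau(\Pi')$. Thus $U$ is independent of itself, so it is constant, and $A$ is independent of $U\Pi'$.

Choose $v>0$ with $q=\mathbb P(A>v)>0$. The generating function $e^{\bar\nu(v)(z-1)}$ of $N_\Pi(v)$ is the product of $1-q+qz$ and the generating function of $N_{U\Pi'}(v)$. The latter is entire, because $N_{U\Pi'}(v)\le N_\Pi(v)$. The product therefore has a zero, which is impossible. ∎

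## Appendix C. Proofs of normalized representation results

### C.1. Gap bound

*Proof of Lemma 4.1.* Choose $\delta\in(0,1)$ with $\mathbb P(\delta\le Y_i\le1/\delta)\ge1/2$ for all $i\le j$. Put

$$L=(j+1)/\delta,\qquad \varrho(\epsilon)=2\max_{i\le j}\mathbb P(Y_i\le\epsilon).$$

Group the sets $S\ne[j]$ by $i=\min S^c\le j$. Such a set contains $[i-1]$ and at least one index above $i$. If its term on the left is nonzero, then $x_i\le\epsilon a$ and $a<|\eta_i|\le(j+1)b$. In particular $Y_i\le\epsilon<\delta$.

For $\ell\le i$ we have $x_\ell=Y_\ell(1+Y_{\ell+1})\cdots(1+Y_i)\,|\eta_i|$. Replace $Y_i$ by any value in $[\delta,1/\delta]$, keeping $Y_1,\dots,Y_{i-1}$ and $\eta_i$ fixed. This has three effects:

- The points $x_1,\dots,x_{i-1}$ are multiplied by a factor in $[1,L]$.
- The new $x_i$ lies in $(a/L,Lb]$.
- The points with indices outside $S\cup\{i\}$ are unchanged, and their sum is at most the old value of $|x_{S^c}|$.

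So the old term on the left is at most $\mathbf 1\{Y_i\le\epsilon\}$ times the new term on the right indexed by $(S,i)$. After summing over the sets $S$ in the group, both sides are functions of $Y_1,\dots,Y_{i-1}$, $\eta_i$, and the old or new value of $Y_i$.

Average the new value over the law of $Y_i$ conditioned on $[\delta,1/\delta]$. By independence, the group contributes at most $2\mathbb P(Y_i\le\epsilon)$ times the expected sum of the terms $(S,i)$ on the right with $\min S^c=i$. These collections of terms are disjoint for different $i$, so summing over $i$ completes the proof. ∎

### C.2. Tails that are not slowly varying

The "if" parts of Theorems 4.2 and 4.3 are the classical results recalled in Section 2.2. Here we prove the "only if" parts when $\bar\nu$ is not slowly varying.

Suppose $\mathrm{PK}(\nu,h)$ has a representation (1.1), where $\mathbb Eh(T)=1$. Assume that either $h\equiv1$ or $\nu$ has a positive continuous density $\rho$. For $s\ge0$, define a measure on $(0,\infty)^j$ by

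$$H_{j,s}(d\mathbf x)=h(s+x_1+\dots+x_j)\,\nu^{\otimes j}(d\mathbf x).$$

In the density case, the density $f_T$ of $T$ satisfies $tf_T(t)=\int_0^tx\rho(x)f_T(t-x)\,dx$, by the Mecke formula. So $f_T$ is locally bounded below on $(0,\infty)$, and $h$ is locally integrable.

In both cases, therefore, the mass that $H_{j,s}$ gives to a compact set is bounded for bounded $s$. Also $H_{j,s}\to H_{j,0}\ne0$ vaguely as $s\downarrow0$, by continuity of translation in $L^1_{\mathrm{loc}}$.

**Lemma C.1.** *For every $j$ and every $r>0$, the image of $H_{j,0}$ under $\mathbf x\mapsto r\mathbf x$ is a constant multiple of $H_{j,0}$.*

*Proof.* Put $x_k=\tau(\{P_\ell\})P_k$. Since $\tau(\hat\Pi)=T$, the multiset $\{x_k\}$ has the law of $\Pi$ reweighted by $h(T)$. By Lemma A.1, $\eta_i=\tau(Q_i)Q_i$, which is a function of $Q_i$. Hence Lemma 4.1 applies to $(x_k)$.

For each ordered $j$-tuple of distinct indices, record the corresponding points $\mathbf x$ and the sum $s$ of all other points. By the Mecke formula, the intensity of these pairs is

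$$\mathbb P(T\in ds)\,H_{j,s}(d\mathbf x).$$

By independence, the tuples that permute $[j]$ contribute

$$\mathbb P(|\eta_j|\in ds)\,M_s(d\mathbf x),$$

where $M$ is a fixed measure of mass $j!$ and $M_s$ is its image under $\mathbf x\mapsto s\mathbf x$. The second intensity is at most the first. So the law of $|\eta_j|$ has a density $w$ with respect to the law of $T$, and $w(s)M_s\le H_{j,s}$ for almost every $s$ under that law.

Apply Lemma 4.1 with $b<\infty$ and $\phi(s)=e^{-us}\mathbf 1\{s\le\epsilon a\}$, and divide by $\mathbb Ee^{-uT}$. Using the local bound on $H_{j+1,s}$, we get

$$\mathbb E_u\Big[\mathbf 1\{T\le\epsilon a\}\,\big(H_{j,T}-w(T)M_T\big)\big((a,b]^j\big)\Big]\le C_{a,b}\,\varrho(\epsilon),$$

where $C_{a,b}$ does not depend on $u$ or $\epsilon$. Let $u\to\infty$ and then $\epsilon\to0$. Since $T\to0$ under $\mathbb P_u$, we conclude that $w(T)M_T\to H_{j,0}$ vaguely, in $\mathbb P_u$-probability.

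It suffices to treat $r>1$. The vague topology is metrizable, so Lemma A.2 lets us select numbers $s_n,s_n'$ with

$$s_n/s_n'\to r,\qquad w(s_n)M_{s_n}\to H_{j,0},\qquad w(s_n')M_{s_n'}\to H_{j,0}.$$

By the first and third limits, $w(s_n')M_{s_n}$ converges to the image of $H_{j,0}$ under dilation by $r$. Two nonzero limits of multiples of the same measures $M_{s_n}$ are proportional. ∎

A nonzero Radon measure on $(0,\infty)$ that is proportional to all its dilations has a power density. Indeed, the proportionality factor is continuous and multiplicative, hence a power of $r$. Multiplying the measure by a suitable power then gives a Haar measure.

If $h\equiv1$, Lemma C.1 with $j=1$ therefore gives $\nu(d\theta)=c\theta^{-1-d}d\theta$, and (2.1) forces $0<d<1$. This proves Theorem 4.2 when $\bar\nu$ is not slowly varying.

*Proof of Theorem 4.3.* By the case $j=1$, the product $h\rho$ is almost everywhere a positive multiple of a power. The case $j=2$ then shows that the continuous function $\rho(x)\rho(y)/\rho(x+y)$ is proportional to each of its dilations. By Cauchy's functional equation,

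$$\log\rho(rx)-\log\rho(x)=a_r+b_rx,$$

with $a_r$ and $b_r$ continuous in $r$. Composing two dilations in either order gives

$$a_{rr'}=a_r+a_{r'},\qquad b_rr'+b_{r'}=b_{r'}r+b_r.$$

So $a_r=-(1+d)\log r$ and $b_r=-\lambda(r-1)$ for some real $d$ and $\lambda$. Taking $x=1$, we obtain

$$\rho(\theta)\propto\theta^{-1-d}e^{-\lambda\theta},\qquad h(t)\propto t^{-\alpha}e^{\lambda t}$$

for some real $\alpha$. The assumptions on $\nu$ give $0<d<1$ and $\lambda\ge0$. The law of $\Pi$ is then that of a stable Poisson process reweighted by $e^{-\lambda T}$. The exponential factors cancel, so $\alpha>-d$ and $\mathrm{PK}(\nu,h)=\mathrm{PY}(d,\alpha)$. ∎

### C.3. Slowly varying tails

Throughout this subsection, $\bar\nu$ is slowly varying and $\hat\Pi$ has a representation (1.1). Define

$$z_-=\sup\{z\ge0:\mathbb ET^{-z}<\infty\},\qquad z_+=\sup\Big\{z\ge0:\int_1^\infty\theta^z\,\nu(d\theta)<\infty\Big\}.$$

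We show in turn that both exponents are positive, that $z_-$ is finite, and that some remainder is a Dirichlet process.

**Lemma C.2.** *Both $z_-$ and $z_+$ are positive.*

*Proof.* For $y\ge1$, let $\mathcal E_j(y)$ be the set of configurations whose $j$ largest points each exceed $y$ times the sum of the remaining points. By the Mecke formula,

$$\mathbb P(\Pi\in\mathcal E_j(y))=m_j(y)/j!,\qquad m_j(y):=\mathbb E\big[\bar\nu(yT)^j\big].$$

Since

$$\int_1^\infty y^{z-1}m_1(y)\,dy=\mathbb E\Big[T^{-z}\int_T^\infty v^{z-1}\bar\nu(v)\,dv\Big],\tag{C.1}$$

it suffices to show that (C.1) is finite for some $z>0$.

*Step 1: inserting the first atom.* Write $Y=Y_1$, $Q=Q_1$ and $\eta=Q\cup\{Y\}$. Then $\hat\eta$ has the law of $\hat\Pi$. Choose $\delta\in(0,1)$ with $\mathbb P(\delta\le Y\le1/\delta)\ge1/2$. Let $\mathcal B_\delta$ be the set of nonempty configurations in which the points other than the largest sum to at least $\delta$ times the largest.

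Suppose $\eta\in\mathcal E_j(y)$. Either $Y$ is one of the $j$ large points, or $Y<1/y$ and $Q\in\mathcal E_j(y)$. So for $j\ge2$,

$$\mathbb P(\Pi\in\mathcal E_j(y))\le\mathbb P(Q\in\mathcal E_{j-1}(y))+\mathbb P(Y<1/y)\,\mathbb P(Q\in\mathcal E_j(y)).\tag{C.2}$$

Conversely, let $j\ge1$ and $y\ge1/\delta$. If $Q\in\mathcal E_j(y)$ and $\delta\le Y\le1/\delta$, then $\eta\in\mathcal E_{j+1}(\delta y)\cap\mathcal B_\delta$. Hence

$$\mathbb P(Q\in\mathcal E_j(y))\le2\,\mathbb P\big(\Pi\in\mathcal E_{j+1}(\delta y)\cap\mathcal B_\delta\big).\tag{C.3}$$

*Step 2: a recursion.* By Lemma A.3, we can fix $p\in(0,1)$ with $\mathbb P(\Pi^p\in\mathcal B_{\delta/2})\le1/272$. Define the bounded function

$$J(y)=\sum_{j\ge1}p^j\,\mathbb P(\Pi\in\mathcal E_j(y))=\mathbb E\big[e^{p\bar\nu(yT)}-1\big].$$

Take $y\ge2/\delta^2$ large enough that $\mathbb P(Y<1/y)\le p$. By (C.2), (C.3) and the Mecke formula,

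$$J(y)-pm_1(y)\le4\sum_{j\ge2}p^j\,\mathbb P\big(\Pi\in\mathcal E_j(\delta y)\cap\mathcal B_\delta\big)=4\,\mathbb EX,$$

where

$$X=\sum_{j\ge2}\frac{p^j}{j!}\int_{(\delta yT,\infty)^j}\mathbf 1\{\mathbf x\cup\Pi\in\mathcal B_\delta\}\,\nu^{\otimes j}(d\mathbf x).$$

Put $t=p\bar\nu(\delta yT)$. We bound $X$ in two ways. Dropping the indicator gives $X\le e^t-1-t\le t(e^t-1)$.

For the second bound, note that $T\le(\delta/2)\max\mathbf x$ on the domain of integration. So the indicator forces $\mathbf x\in\mathcal B_{\delta/2}$, a property that is preserved when smaller points are added. Comparing with the points of an independent $\Pi^p$ above $\delta yT$ gives $X\le e^t/272$.

Use the first bound for $t\le1/16$. For $t>1/16$, use the second together with $e^t\le17(e^t-1)$. In both cases $X\le(e^t-1)/16$. Thus, for all large $y$,

$$J(y)\le p\,m_1(y)+\tfrac14J(\delta y).\tag{C.4}$$

*Step 3: averaging.* Suppose that (C.1) is infinite for every $z>0$. Define

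$$\langle f\rangle=\int_1^bzy^{z-1}f(y)\,dy,$$

where $b=b(z)<\infty$ is chosen so that $\langle m_1\rangle=1$. All limits in the rest of this proof are as $z\downarrow0$.

For bounded $f$, any fixed bounded range of $y$ contributes $o(1)$ to $\langle f\rangle$. For $f\ge0$, the integral of $zy^{z-1}f(\delta y)$ over $[1/\delta,b]$ is at most $\delta^{-z}\langle f\rangle$. So (C.4) gives

$$\langle J\rangle\le p+\tfrac14\delta^{-z}\langle J\rangle+o(1).$$

Therefore $\langle J\rangle$ stays bounded, and so does $\langle m_3\rangle\le6p^{-3}\langle J\rangle$.

Put $g(t)=(\min(t,b)^z-1)_+$. This function satisfies

$$1+g(tt')\le(1+g(t))(1+g(t')).\tag{C.5}$$

Define an atomless measure $\mu$ by $\mu((0,v])=\mathbb Eg(v/T)$, so that $\langle m_j\rangle=\int\bar\nu^j\,d\mu$. In particular $\mu((0,v])\le1/\bar\nu(v)$. For $v<v'$, inequality (C.5) gives

$$1+\mu((0,v'])\le(v'/v)^z\big(1+1/\bar\nu(v)\big).$$

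Letting $z\to0$ and then $v\to0$ shows that $\mu((0,v'])\to0$ for every $v'$. By Hölder's inequality and the bound on $\langle m_3\rangle$,

$$\int_{(0,v']}\bar\nu^j\,d\mu\to0,\qquad j=1,2.\tag{C.6}$$

Hence $\limsup\langle m_2\rangle\le\bar\nu(v')$ for every $v'$. That is, $\langle m_2\rangle\to0$.

*Step 4: the contradiction.* Put

$$h(s)=\int_1^bzy^{z-1}\bar\nu(ys)\,dy=\int g(\theta/s)\,\nu(d\theta),$$

so that $\mathbb Eh(T)=1$. By (C.6), the range $\theta\le1$ contributes $o(1)$ to $\mathbb Eh(T)$. On the range $\theta>1$, apply (C.5) to $\theta/T=(\theta/s)(s/T)$. For each fixed $s>0$ this gives

$$1-o(1)\le h(s)\big(1+\mu((0,s])\big)+\bar\nu(1)\,\mu((0,s]).$$

Thus $\liminf h(s)\ge1$ for every $s$. Since $\mathbb Eh(T)=1$, it follows that $h(T)\to1$ in $L^1$.

On the event $\eta\in\mathcal E_1(y)$, delete the largest point and normalize. By the Mecke formula, the result has sub-probability law $\mathbb E[\bar\nu(yT);\hat\Pi\in\cdot\,]$. The event $Y>y$ contributes $\mathbb P(Y>y)\,\mathbb P(Q\in\cdot)$ to this law. By Step 1, what is left has mass at most

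$$\mathbb P(Q\in\mathcal E_1(y))\le m_2(\delta y),\qquad y\ge1/\delta.\tag{C.7}$$

Now average over $y$. The measure $\mathbb E[h(T);\hat\Pi\in\cdot\,]$ is within $o(1)$, in total variation, of a multiple of the law of $Q$. So $Q$ has the law of $\hat\Pi$.

Then (C.7) reads $m_1(y)\le m_2(\delta y)$. Averaging once more gives $1\le\delta^{-z}\langle m_2\rangle+o(1)\to0$, a contradiction. ∎

The next lemma identifies each remainder as a limit of Poisson–Kingman laws.

**Lemma C.3.** *Fix $j\ge1$ and $z_0>0$. Let $\phi_n>0$ be functions such that $s^{z_0}\phi_n(s)$ is nonincreasing, and put*

$$h_n(s)=\int_0^\infty\phi_n(s/v)\,\bar\nu(v)^j\,\frac{dv}v,\qquad Z_n=\mathbb Eh_n(T).$$

*Suppose that $Z_n<\infty$ and that, for every $\epsilon>0$,*

$$\mathbb E\int_0^\infty\mathbf 1\{T/v>\epsilon\}\,\phi_n(T/v)\,\bar\nu(v)^j\,\frac{dv}v=o(Z_n).\tag{C.8}$$

*Then $\mathrm{PK}(\nu,h_n)$ converges in total variation to the law of $Q_j$.*

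*Proof.* Consider the measure

$$\mathcal D\longmapsto j!\,\mathbb E\sum_{|S|=j}\mathbf 1\{\hat P_{S^c}\in\mathcal D\}\int_0^\infty\mathbf 1\{P_S\subset(v,\infty)\}\,\phi_n(|P_{S^c}|/v)\,\frac{dv}v.$$

The sum is invariant under reordering and rescaling, so we may replace $P$ by $\Pi$. By the Mecke formula, the measure equals $Z_n\,\mathrm{PK}(\nu,h_n)$. By independence, the term $S=[j]$ is a multiple of the law of $Q_j$. It remains to show that the other terms have mass $o(Z_n)$.

Apply Lemma 4.1 to $(P_k)$ with $a=v$, $b=\infty$ and $\phi(s)=\phi_n(s/v)\mathbf 1\{s\le\epsilon v\}$. Integrate against $dv/v$, again replace $P$ by $\Pi$ on the right, and use (C.8). The mass in question is at most

$$o(Z_n)+\varrho(\epsilon)\int_0^\infty w_n(v)\,\bar\nu(v)^j\,\bar\nu(v/L)\,\frac{dv}v,\qquad w_n(v):=\mathbb E\phi_n(T/v).$$

Choose $v_0$ with $\bar\nu(2v_0)>0$. The integral over $v>v_0$ is at most $\bar\nu(v_0/L)Z_n$. Because $v^{-z_0}w_n(v)$ is nondecreasing and $\bar\nu$ is slowly varying, the integral over $v\le v_0$ is $O(w_n(v_0))$. Finally,

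$$Z_n\ge w_n(v_0)\,\bar\nu(2v_0)^j\log2.$$

So the whole integral is $O(Z_n)$, with a constant that does not depend on $n$ or $\epsilon$. Let $n\to\infty$ and then $\epsilon\to0$. ∎

We apply Lemma C.3 with functions close to a critical power. For $\phi_n(s)=s^{-t}$ with $t>0$, the normalizing constant is

$$\mathbb ET^{-t}\int_0^\infty v^{t-1}\bar\nu(v)^j\,dv.\tag{C.9}$$

The integral converges at zero by slow variation. At infinity it converges for $t<jz_+$, since $\bar\nu(v)=O(v^{-t'})$ for every $t'<z_+$. It diverges for $t>jz_+$, since convergence and monotonicity would give $\bar\nu(v)=O(v^{-t/j})$.

Thus (C.9) is finite for $0<t<z$ and infinite for $t>z$, where

$$z:=\min(z_-,jz_+)>0.$$

When $z<\infty$, take

$$\phi_n(s)=s^{-z+1/n}(s+\beta_n)^{-2/n},\qquad n>2/z,\quad\beta_n>0.\tag{C.10}$$

Then $s^{z/2}\phi_n(s)$ is nonincreasing and $Z_n<\infty$. For $s>\epsilon$ we have $\phi_n(s)\le C_\epsilon s^{-z/2}$, so the left side of (C.8) is bounded uniformly in $n$ and $\beta_n$. For fixed $n$, monotone convergence gives $Z_n\uparrow\infty$ as $\beta_n\downarrow0$.

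Hence Lemma C.3 applies whenever the $\beta_n$ are small enough that $Z_n\to\infty$. We also record that, for all $r,s>0$,

$$r^{-z}e^{-|\log r|/n}\le\frac{\phi_n(rs)}{\phi_n(s)}\le r^{-z}e^{|\log r|/n}.\tag{C.11}$$

**Lemma C.4.** *We have $z_-<\infty$.*

*Proof.* Suppose $z_-=\infty$.

If $z_+=\infty$, take $j=1$ and $\phi_n(s)=s^{-n}$. Condition (C.8) holds: its left side is $O(\epsilon^{-n})$, whereas $Z_n\ge c_\epsilon(\epsilon/2)^{-n}$ with $c_\epsilon>0$, because $T$ takes arbitrarily small values. Lemmas C.3 and A.4 then give $\mathbb E\|Q_1\|^2=0$, which is impossible.

If $z_+<\infty$, fix any $j$ and use (C.10) with $z=jz_+$. By (C.11), $h_n(s)/h_n(1)\to s^{-z}$, and this ratio is bounded by $s^{-z/2}+s^{-2z}$. By dominated convergence and Lemma C.3, $Q_j\sim\mathrm{PK}(\nu,t^{-jz_+})$.

Lemma A.4 now gives $j\,\mathbb E\|Q_j\|^2\le1/z_+$ for all $j$. By Fatou's lemma, this contradicts part 2 of Lemma A.3. ∎

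The next proof uses the renewal structure of i.i.d. stick-breaking, as in Gnedin (2004).

**Lemma C.5.** *There are $j\ge1$ and $c\in(0,\infty)$ such that $Q_j$ has the EPPF of the Dirichlet process,*

$$(n_1,\dots,n_k)\longmapsto\frac{c^k\,\Gamma(c)}{\Gamma(c+n_1+\dots+n_k)}\prod_{i=1}^k(n_i-1)!.\tag{C.12}$$

*Proof.* *Step 1: two remainders have the same law.* By Lemmas C.2 and C.4, we can fix $j$ with $jz_+>z_-$. Use (C.10) with $z=z_-$, choosing $\beta_n$ so that $\mathbb E\phi_n(T)\ge n$. For $i\in\{j,j+1\}$, inequality (C.11) and dominated convergence give

$$\frac1{\phi_n(s)}\int_0^\infty\phi_n(s/v)\,\bar\nu(v)^i\,\frac{dv}v\longrightarrow\int_0^\infty v^{z-1}\bar\nu(v)^i\,dv\in(0,\infty),$$

uniformly in $s$. So Lemma C.3 applies for both values of $i$, and

$$\mathrm{law}(Q_j)=\lim_{n\to\infty}\mathrm{PK}(\nu,\phi_n)=\mathrm{law}(Q_{j+1}).\tag{C.13}$$

Write $V=V_{j+1}$. We have $Q_j=\{V\}\cup(1-V)Q_{j+1}$, with $V$ independent of $Q_{j+1}$. Iterating (C.13), $Q_j$ has the law of a stick-breaking sequence whose fractions are i.i.d. copies of $V$; the mass left over after $k$ iterations tends to zero. We may therefore assume that $V_{j+1},V_{j+2},\dots$ are i.i.d.

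The law of $V$ has no atoms. Indeed, $T$ has no atoms because $\nu$ is infinite (Sato, 1999, Theorem 27.4). Fix $y>0$. By the Mecke formula, almost surely no $(j+1)$-tuple of points of $\Pi$ has last entry equal to $y$ times the sum of the points outside the tuple. So $\mathbb P(Y_{j+1}=y)=0$.

*Step 2: $u\Phi'(u)$ converges.* Put $F_u(\eta)=\sum_{x\in\eta}uxe^{-ux}$, so that $\mathbb EF_u(\Pi)=u\Phi'(u)$. Let $(S_k)_{k\ge0}$ be the random walk from zero with steps distributed as $-\log(1-V)$. Then

$$G(u):=\mathbb EF_u(Q_j)=\sum_{k\ge0}\mathbb E\,\zeta(\log u-S_k),\qquad \zeta(t):=\mathbb E\big[e^tVe^{-e^tV}\big].$$

The function $\zeta$ is continuous and has integral one, and $e^{-t}\zeta(t)$ is nonincreasing. So $\zeta$ is directly Riemann integrable, and $G$ is bounded. The steps are non-arithmetic, so the key renewal theorem (Feller, 1971, Chapter XI) gives

$$G(u)\to c:=1/\mathbb E[-\log(1-V)]\in[0,\infty),\qquad u\to\infty.$$

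Write $F_u=F_u(\{P_k\})$. For each $k\ge j$,

$$\mathbb E[F_u\mid V_1,\dots,V_k]=\sum_{\ell\le k}uP_\ell e^{-uP_\ell}+G(uR_k)\longrightarrow c$$

boundedly. Each summand of $F_u$ is at most one. Expanding the square and conditioning on the earlier index gives

$$\mathbb E\Big(\sum_{\ell>j}uP_\ell e^{-uP_\ell}\Big)^2\le2(\sup G)(1+\sup G).$$

Thus $F_u$ is bounded in $L^2$. It is measurable with respect to $(V_k)$, so the convergence of its conditional means implies that $F_u\to c$ weakly in $L^2$. This remains true on any enlargement of the probability space.

Enlarge the space so that $\{TP_k\}=\Pi$. Then $u\Phi'(u)=\mathbb EF_{uT}$. Fix $r>1$, and let $D_m=\{r^m\le T<r^{m+1}\}$ for $m\in\mathbb Z$. Since $F_u/u$ is decreasing in $u$,

$$r^{-1}\sum_m\mathbb E[F_{ur^{m+1}};D_m]\le u\Phi'(u)\le r\sum_m\mathbb E[F_{ur^m};D_m].$$

Each term tends to $c\,\mathbb P(D_m)$ and is at most a constant times $\mathbb P(D_m)^{1/2}$. These bounds are summable, because Lemma C.2 gives $T$ finite moments of some positive and some negative order. Letting $u\to\infty$ and then $r\downarrow1$ shows that $u\Phi'(u)\to c$.

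Moreover $c>0$. Otherwise $\Phi(u)=o(\log u)$, and $\Gamma(t)\,\mathbb ET^{-t}=\int_0^\infty u^{t-1}e^{-\Phi(u)}du$ would be infinite for every $t>0$.

*Step 3: identification.* The function $\phi_n$ is completely monotone, so $\phi_n(s)=\int e^{-us}\,\Omega_n(du)$ for some measure $\Omega_n$. Hence $\mathrm{PK}(\nu,\phi_n)$ is a mixture of the laws $\mathrm{NCRM}(e^{-u\theta}\nu(d\theta))$, with mixing distribution

$$e^{-\Phi(u)}\,\Omega_n(du)\big/\mathbb E\phi_n(T).$$

This distribution escapes to infinity, because $\Omega_n([0,u])\le e^u\phi_n(1)\le e^u$ and $\mathbb E\phi_n(T)\ge n$.

After its weights are multiplied by $u$, the CRM with rate measure $e^{-u\theta}\nu(d\theta)$ has Laplace exponent $t\mapsto\Phi(u+ut)-\Phi(u)$. By Step 2, this tends to $c\log(1+t)$ as $u\to\infty$. All derivatives converge for $t>0$, since each derivative is convex or concave.

By (2.2) and Fatou's lemma, the lower limit of each EPPF value is at least (C.12). Both EPPFs sum to one over the partitions of any finite set, so they converge. Together with (C.13), this proves the lemma. ∎

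*Proof of Theorem 4.2 for slowly varying $\bar\nu$.* Take $j$ from Lemma C.5 and an even integer $m>j$. Define

$$\Delta=\mathbb E\sum\prod_{\ell=1}^m\big(P_{a_\ell}P_{b_\ell}^3-2P_{a_\ell}^2P_{b_\ell}^2\big),$$

where the sum is over all tuples of distinct indices $(a_1,b_1,\dots,a_m,b_m)$. Expanding the product expresses $\Delta$ as a finite linear combination of EPPF values. So (2.2) gives

$$\Delta=\frac1{\Gamma(4m)}\int_0^\infty u^{4m-1}e^{-\Phi(u)}\big(\kappa_1(u)\kappa_3(u)-2\kappa_2(u)^2\big)^m\,du.\tag{C.14}$$

We now compute $\Delta$ from the stick-breaking representation. Condition on $V_1,\dots,V_j$. Group the tuples according to which positions hold an index in $[j]$, and which index each of them holds. Since $m>j$, each group has a pair of positions $(a_\ell,b_\ell)$ whose indices both exceed $j$.

Within a group, summing over the indices above $j$ produces a power of $R_j$ times a value of (C.12). The exponents $(1,3)$ and $(2,2)$ for the distinguished pair have the same sum and the same number of parts. The two choices therefore combine into the factor

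$$0!\,2!-2\cdot1!\,1!=0.$$

Every group contributes zero, so $\Delta=0$.

The integrand in (C.14) is continuous and nonnegative, so $\kappa_1\kappa_3=2\kappa_2^2$ everywhere. Equivalently, $(1/\Phi')''=0$. As in the characterization of the gamma distribution by Lukacs (1955), this differential equation determines the law. It gives $\Phi'(u)=c/(u+\lambda)$, and $\lambda>0$ because $\Phi$ is finite. Hence $\nu(d\theta)=c\theta^{-1}e^{-\lambda\theta}d\theta$. ∎

### C.4. Uniqueness and truncation

*Proof of Theorem 4.4.* Let $(P_k)$ be any stick-breaking representation of $\mathrm{PY}(d,\alpha)$. Define the measure

$$\xi(dv)=v^{-1}\,\mathrm{Beta}(dv;1-d,\alpha+d).$$

The representation (2.3) is size-biased, and its first remainder is $\mathrm{PY}(d,\alpha+d)$. So, with $\tilde Q\sim\mathrm{PY}(d,\alpha+d)$ and $F\ge0$,

$$\mathbb E\sum_kF\big(P_k,\hat P_{\{k\}^c}\big)=\int\mathbb EF(v,\tilde Q)\,\xi(dv).\tag{C.15}$$

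Keeping only $k=1$ gives

$$\mathrm{law}(V_1)\otimes\mathrm{law}(Q_1)\le\xi\otimes\mathrm{law}(\tilde Q).$$

Hence $V_1$ has a density $w\le1$ with respect to $\xi$, and $\mathrm{law}(Q_1)\le C\,\mathrm{law}(\tilde Q)$ for some constant $C$.

Let $\epsilon<1/2$. By (C.15), the event $\{\max_kP_k>1-\epsilon\}$ has probability of exact order $\epsilon^{\alpha+d}$. Given this event, deleting the largest point and normalizing gives a copy of $\tilde Q$. The part of the event on which the largest point is not $P_1$ has probability at most

$$\mathbb P(V_1<\epsilon)\,\mathbb P(\max Q_1>1-\epsilon)=o(1)\,O(\epsilon^{\alpha+2d})=o(\epsilon^{\alpha+d}).$$

The other part is $\{V_1>1-\epsilon\}$, which is independent of $Q_1$. Letting $\epsilon\to0$ gives $Q_1\sim\mathrm{PY}(d,\alpha+d)$.

Thus $(V_1,Q_1)$ has law $(w\,\xi)\otimes\mathrm{law}(\tilde Q)$. By (C.15), every bounded nonnegative function $f$ of the multiset satisfies

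$$\mathbb Ef(\{P_k\})=\mathbb E\Big[f(\{P_k\})\sum_kw(P_k)\Big].$$

So $\sum_kw(P_k)=1$ almost surely.

Write this identity in size-biased order. The first two weights have a positive density on the triangle $\{x,y>0,\ x+y<1\}$, and they are independent of the normalized remainder. Conditioning on them shows that $w(x)+w(y)$ is almost everywhere a function of $x+y$ on the triangle.

Applying $\partial_x-\partial_y$ in the sense of distributions, we find that $w$ is almost everywhere affine. Convergence of $\sum_kw(P_k)$ forces the constant term to vanish, and the value of the sum then gives $w(v)=v$. Hence $V_1\sim\mathrm{Beta}(1-d,\alpha+d)$.

Since $V_2,V_3,\dots$ represent $\mathrm{PY}(d,\alpha+d)$, the theorem follows by induction. ∎

*Proof of Corollary 4.5.* Let $q_{N,\infty}$ be the marginal law for the untruncated sequence. A coupling gives

$$d_{\mathrm{TV}}(q_{N,K},q_{N,\infty})\le N\,\mathbb ER_K\to0.$$

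By Theorem 4.2, the multisets $\{P_k\}$ and $\hat\Pi$ have different laws. The EPPF determines the law of the ranked weights (Kingman, 1978), so the two EPPFs differ at some sample size $N_0$. Hence $p_{N,\infty}\ne q_{N,\infty}$ for every $N\ge N_0$. ∎
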